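\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\hC}{\widehat{\CC}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The first Dirac eigenvalue of the Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Dirac eigenvalues closest to zero on Lawson's embedded
minimal surfaces $\xi_{m,k}\subset S^3$ with the induced spin structure.
For all $m,k\ge1$ every eigenvalue satisfies
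$$
|\lambda|\ge 1,
$$
and $1$ and $-1$ are eigenvalues of multiplicity $4$.
This answers a question of Zhao for the Lawson surfaces.
The proof takes place on a quotient of genus $0$ and uses no explicit
knowledge of the metric.
It follows that B\"ar's extrinsic eigenvalue bound for surfaces in $S^3$
is attained in every genus.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A minimal surface in the round sphere $S^3$ inherits some of its spectrum
from the ambient space.
The coordinate functions give the eigenvalue $2$ of the Laplace operator,
and the Killing spinors of $S^3$ give the eigenvalue $1$ of the square of
the Dirac operator $D$.
It is much harder to decide whether there is anything below these values.
For the Laplace operator on embedded surfaces this is the content of a
well-known conjecture of Yau.
For the Dirac operator it is the question of equality in the following
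estimate, where $\lambda_1(D^2)$ denotes the smallest eigenvalue of $D^2$.

\begin{theorem}[B\"ar \cite{baer98}]\label{extrinsic}
Let $M$ be a closed oriented surface immersed in $S^3$ with mean curvature
$H$. For the induced metric and spin structure,
$$
\lambda_1(D^2)\le \frac{1}{\area(M)}\int_M(1+H^2).
$$
\end{theorem}

Equality holds for geodesic spheres and, as Ginoux \cite{ginoux} observed,
for the Clifford torus.
Ge and Yang \cite{geyang} proved equality in the $n$-dimensional version of
the estimate for all isoparametric hypersurfaces.
They also showed that equality for an embedded minimal hypersurface implies
Yau's conjecture for that hypersurface.
Isoparametric surfaces in $S^3$ have genus $0$ or $1$, and to our knowledge
equality has not been established for any surface of higher genus.

The basic examples of higher genus are the surfaces $\xi_{m,k}$ of Lawson
\cite{lawson}, which have genus $mk$, and the surfaces of Karcher, Pinkall
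and Sterling \cite{kps}.
Choe and Soret \cite{choesoret} proved Yau's conjecture for both families.
Zhao \cite[Section~1]{zhao} formulated a Dirac version of Yau's conjecture
and asked in particular whether $\lambda_1(D^2)=1$ can be verified on these
surfaces.
We answer this question for all Lawson surfaces.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\em Let $m,k\ge1$ and let $\xi_{m,k}\subset S^3$ carry the induced metric
and spin structure. Then every Dirac eigenvalue satisfies
$$
|\lambda|\ge1.
$$
Both $1$ and $-1$ are eigenvalues of complex multiplicity $4$.}
\medskip

The argument of Choe and Soret depends on Courant's nodal domain theorem,
which has no counterpart for spinors.
Curvature estimates do not help either, since the same metric admits
harmonic spinors for other spin structures.
Lower bounds that depend on the spin structure were given by Ammann and
B\"ar \cite{ammannbaer}, who apply B\"ar's inequality
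$\lambda^2\area(S^2)\ge4\pi$ from \cite{baer92} to an auxiliary surface of
genus $0$.
We also pass to genus $0$, by dividing by an abelian group of rotations.
On the quotient, however, B\"ar's inequality is vacuous for the spinors that
matter. We use it to prove that an eigenvalue is simple.

The proof has three steps.
First, each character of the group leads to a weighted Cauchy transform on
the Riemann sphere whose singular values are reciprocal Dirac eigenvalues.
The weights have two exponents, which range over a grid in a rectangle.
By complex interpolation the norm is largest at the four vertices, and the
vertices are the characters of the Killing spinors.
Second, at a vertex the singular value $1$ is simple. Otherwise there would
be an eigenspinor vanishing to an order that the area of the surface does
not allow.
Third, this remains true when the angles of Lawson's quadrilateral are
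arbitrary real numbers in $(0,\pi/2]$.
No eigenvalue can therefore cross $1$ while $\xi_{m,k}$ is deformed into the
Clifford torus.
Treating the angles as continuous parameters is familiar from the work of
Heller, Heller and Schmitt \cite{hhs}.

The first step needs an abelian group.
Our method does not cover the surfaces of Karcher, Pinkall and Sterling, and
we make no claim about them.

In Section~\ref{spinors} we write the Dirac equation and the Killing spinors
in a conformal coordinate.
The weighted Cauchy transform is introduced in Section~\ref{multipliers}.
Sections~\ref{exponents} and \ref{simplicity} contain the first two steps,
for general metrics on the sphere with four punctures.
Lawson's construction is described in Section~\ref{angles}, the theorem is
proved in Section~\ref{mainsec}, and Section~\ref{applications} lists two
consequences.
The facts we need about the Plateau problem are proved in the appendix.

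%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinors on minimal surfaces}\label{spinors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A spin structure on a Riemann surface is a square root of the canonical
bundle.
Let $z$ be a local coordinate and let $\rho^2|dz|^2$ be a conformal metric.
A spinor is a pair $(u\sqrt{dz},v\sqrt{d\bar z})$, its squared length is
$(|u|^2+|v|^2)/\rho$, and
$$
D(u,v)=\frac2\rho\,(-\pa v,\db u),
$$
where $\pa=\pa/\pa z$ and $\db=\pa/\pa\bar z$.
The eigenvalue equation reads
\begin{equation}\label{dirac}
\db u=\frac{\lambda\rho}{2}\,v,\qquad \pa v=-\frac{\lambda\rho}{2}\,u .
\end{equation}
If $(u,v)$ is a solution, then $(\bar v,-\bar u)$ is a solution for the same
$\lambda$, and $(u,-v)$ is a solution for $-\lambda$.
So it suffices to consider $\lambda\ge0$.

We write points of $S^3\subset\CC^2$ as $X=(X_1,X_2)$ and define a real
$1$-form $\theta$ and a complex $1$-form $\eta$ on $S^3$ by
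$$
i\theta=\bar X_1\,dX_1+\bar X_2\,dX_2,\qquad \eta=X_1\,dX_2-X_2\,dX_1 .
$$
With $X^\perp=(-\bar X_2,\bar X_1)$ we have $dX=i\theta\,X+\eta\,X^\perp$,
so the round metric is $\theta^2+|\eta|^2$.
The next statement is the spinor representation of a minimal surface in
$S^3$, see \cite{taimanov}. We include the proof to fix the conventions.

\begin{proposition}\label{killing}
Let $X$ be a conformal minimal immersion into $S^3$ with induced metric
$\rho^2|dz|^2$.
Locally there is a smooth pair $(u,v)$, unique up to a common sign, with
$$
X^*\eta=u^2\,dz+v^2\,d\bar z,\qquad
X^*(i\theta)=-u\bar v\,dz+\bar uv\,d\bar z .
$$
It satisfies $|u|^2+|v|^2=\rho$ and solves \eqref{dirac} with $\lambda=1$.
\end{proposition}

\begin{proof}
Write $X^*\eta=\eta'dz+\eta''d\bar z$ and
$X^*\theta=\theta'dz+\bar\theta'd\bar z$.
Conformality means $\theta'^2+\eta'\bar\eta''=0$, and
$\rho^2=2|\theta'|^2+|\eta'|^2+|\eta''|^2>0$.
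This gives $(u,v)$ and the formula for $\rho$.
We have
$$
\pa X=-u\bar v\,X+u^2X^\perp,\qquad \db X=\bar uv\,X+v^2X^\perp,\qquad
\det(X,X^\perp)=1 .
$$
Minimality means $\pa\db X=-\frac12\rho^2X$. Hence
$$
\db(u^2)=\det(\db X,\pa X)=\rho uv,\qquad \pa(v^2)=-\rho uv,
$$
$$
\db(u\bar v)=\tfrac12\rho^2-|\pa X|^2=\tfrac12\rho\,(|v|^2-|u|^2).
$$
For $A=\db u-\frac12\rho v$ and $B=\pa v+\frac12\rho u$ these equations say
$uA=vB=\bar vA+u\bar B=0$.
Since $(u,v)\neq(0,0)$, they force $A=B=0$.
\end{proof}

We call $(u,v)$ the \emph{Killing spinor of $X$}.
The forms $\theta,\re\eta,\im\eta$ are a global orthonormal coframe of
$S^3$, and in this coframe the passage from $(u,v)$ to $dX$ is, up to scale,
the covering $\mathrm{Spin}(3)\to\mathrm{SO}(3)$.
Thus the induced spin structure is the one for which $(u,v)$ is globally
defined.

\begin{example}
The Clifford torus $X=(e^{is},e^{it})/\sqrt2$ has the metric
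$(ds^2+dt^2)/2$, and $X^*\eta=\frac i2e^{i(s+t)}(dt-ds)$.
So spinors are antiperiodic in both $s$ and $t$.
Since $D^2=-2(\pa_s^2+\pa_t^2)$, we get $\lambda_1(D^2)=1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinors with multipliers on the 2-sphere}\label{multipliers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z=\{1,i,-1,-i\}$. Near a point $c\in Z$ we write $r=|z-c|$. Put
$$
\rho_0(z)=\frac{1+|z|^2}{|z^4-1|}.
$$
Then $\rho_0^2|dz|^2$ is a complete metric on $\hC\setminus Z$ with four
asymptotically cylindrical ends.
We denote its distance function by $\delta$ and its area element by $dA_0$.
All $L^p$-spaces refer to $dA_0$.

\begin{definition}
A smooth positive function $\rho$ on $\CC\setminus Z$ is \emph{admissible}
if $\mu=(\rho/\rho_0)^{1/2}$ extends to a continuous function on $\hC$ that
vanishes on $Z$.
We write $\area(\rho)=\int_\CC\rho^2\,dx\,dy$.
\end{definition}

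For $\alpha,\beta\in(-\frac12,\frac12)$ consider the multivalued function
$$
w=\Big(\frac{z-1}{z+1}\Big)^{\alpha}\Big(\frac{z-i}{z+i}\Big)^{\beta}.
$$
Its exponent at $c\in Z$ will be denoted by $e_c\in\{\pm\alpha,\pm\beta\}$.
Continuation along loops multiplies $w$ by a unitary character
$\chi_{\alpha,\beta}$ of $\pi_1(\CC\setminus Z)$.

\begin{definition}
A \emph{spinor of type $(\alpha,\beta)$} is a pair $\psi=(u,v)$ of smooth
functions on the universal covering of $\CC\setminus Z$, both transforming
by $\chi_{\alpha,\beta}$.
We put $|\psi|^2=|u|^2+|v|^2$.
For admissible $\rho$ let $E_\lambda(\alpha,\beta)$ be the space of spinors
of type $(\alpha,\beta)$ which solve \eqref{dirac} and for which
$|\psi|^2/\rho_0$ is bounded.
\end{definition}

The map $(u,v)\mapsto(\bar v,-\bar u)$ is an antilinear isomorphism from
$E_\lambda(\alpha,\beta)$ onto $E_\lambda(-\alpha,-\beta)$.
The functions $f=u/w$ and $g=\bar wv$ are single-valued, and \eqref{dirac}
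becomes
\begin{equation}\label{fg}
\db f=\frac{\lambda\rho}{2}\,|w|^{-2}g,\qquad
\pa g=-\frac{\lambda\rho}{2}\,|w|^{2}f .
\end{equation}

We invert $\db$ by the Cauchy transform
$\mathcal C\varphi=\frac{1}{\pi z}*\varphi$ and use the following standard
estimates.
If $\varphi$ is integrable on $\CC$ and $\varphi=O(r^{s-1})$ at $c$, then
\begin{equation}\label{cauchy}
\mathcal C\varphi=
\begin{cases}
O(r^s)&\text{if }-1<s<0,\\
\mathcal C\varphi(c)+O(r^s)&\text{if }0<s<1 .
\end{cases}
\end{equation}
Let $K$ be the integral operator with kernel
$$
K(z,\zeta)=\frac1{2\pi}\,\frac{|w(z)|}{|w(\zeta)|}\,
\frac{1}{(z-\zeta)\sqrt{\rho_0(z)\rho_0(\zeta)}}
$$
with respect to $dA_0$, and set
$$
T(\alpha,\beta)=\mu K\mu .
$$
We also allow complex $\alpha,\beta$ with real parts in
$(-\frac12,\frac12)$. In that case $|w|$ stands for
$|\frac{z-1}{z+1}|^\alpha\,|\frac{z-i}{z+i}|^\beta$.

\begin{proposition}\label{operator}
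Let $\rho$ be admissible.
\begin{enumerate}
\item[\rm(1)] $T(\alpha,\beta)$ is a compact operator on $L^2$. It is
holomorphic in $(\alpha,\beta)$. It is norm continuous in
$(\alpha,\beta,\mu)$, where $\mu$ is measured in the supremum norm.
\item[\rm(2)] Let $\alpha,\beta$ be real. Then $E_0(\alpha,\beta)=0$. For
$\lambda>0$ the dimension of $E_\lambda(\alpha,\beta)$ is the multiplicity
of $1/\lambda$ as a singular value of $T(\alpha,\beta)$.
\item[\rm(3)] If $\psi\in E_\lambda(\alpha,\beta)$, then
$|\psi|^2=O(r^{\gamma-1})$ at each point of $Z$, for some $\gamma>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are $C,\kappa>0$, locally uniform in the real parts of
$\alpha,\beta$, such that
\begin{equation}\label{kernel}
|K(z,\zeta)|\le C\,\frac{e^{-\kappa\delta(z,\zeta)}}{\delta(z,\zeta)} .
\end{equation}
It is enough to check this for real exponents.
If $z$ and $\zeta$ lie near the same $c\in Z$, at distances $r$ and $r'$
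from it, then
$$
|K(z,\zeta)|\le C\Big(\frac r{r'}\Big)^{e_c}\frac{\sqrt{rr'}}{|z-\zeta|}
\le C\,\frac{\exp\big(-(\frac12-|e_c|)\,|\log (r/r')|\big)}
{\min\{1,\delta(z,\zeta)\}} .
$$
If both lie in a fixed compact subset of $\hC\setminus Z$, then
$|K|\le C/\delta$.
In the remaining case the spherical distance between $z$ and $\zeta$ is
bounded below. Then $|K|\le C(rr')^{1/2-\max\{|\alpha|,|\beta|\}}$, where
$r,r'$ are the spherical distances of $z,\zeta$ to $Z$.
This proves \eqref{kernel}.

The metric $\rho_0^2|dz|^2$ has linear area growth. So the rows and columns
of $K$ are uniformly bounded in $L^1$ and in $L^{4/3}$.
Hence $K$ and $K^*$ are bounded on every $L^p$, and they map $L^2$ to $L^4$
and $L^4$ to $L^\infty$.
The family $K$ is locally bounded and weakly holomorphic in
$(\alpha,\beta)$, hence holomorphic. This also gives the continuity.
Since $\mu$ vanishes on $Z$, the operator $T$ is a norm limit of operators
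with bounded, compactly supported kernels. Thus it is compact.

(2) and (3). Let $\psi\in E_\lambda(\alpha,\beta)$.
At $c\in Z$ we have $f=O(r^{-1/2-e_c})$, and the right hand side $\varphi$
of the first equation in \eqref{fg} is $O(r^{-3/2-e_c})$.
At infinity $f=O(|z|^{-1})$ and $\varphi=O(|z|^{-3})$.
By \eqref{cauchy}, the holomorphic function $f-\mathcal C\varphi$ is
$o(1/r)$ at $Z$. It tends to $0$ at infinity, so it vanishes.
The same argument applies to $\bar g$.
For the bounded functions $U=|w|f/\sqrt{\rho_0}$ and
$V=|w|^{-1}g/\sqrt{\rho_0}$ the result is
\begin{equation}\label{integral}
U=\lambda K(\mu^2V),\qquad V=\lambda K^*(\mu^2U).
\end{equation}
In particular $E_0(\alpha,\beta)=0$.

Put $h_n(z)=\exp(\frac\kappa2\min\{\delta(z,0),n\})$.
By \eqref{kernel}, the operators $h_nKh_n^{-1}$ and $h_nK^*h_n^{-1}$ are
bounded on $L^\infty$ by a constant $C_1$ independent of $n$.
Outside a compact subset of $\hC\setminus Z$ we have
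$\lambda C_1\mu^2\le\frac12$.
For $N_n=\|h_nU\|_\infty+\|h_nV\|_\infty$, equation \eqref{integral} gives
$N_n\le C_2+\frac12N_n$ with $C_2$ independent of $n$.
So $U$ and $V$ decay exponentially along the ends, which is (3).

It follows that $F=\mu U$ and $G=\mu V$ lie in $L^2$ and satisfy
$$
F=\lambda TG,\qquad G=\lambda T^*F .
$$
Conversely, given such a pair in $L^2$, the functions $U=\lambda K(\mu G)$
and $V=\lambda K^*(\mu F)$ solve \eqref{integral}.
They lie in $L^4$, hence in $L^\infty$.
The corresponding $f,g$ solve \eqref{fg} and are smooth on
$\CC\setminus Z$ by elliptic regularity.
The two constructions are inverse to each other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence on the exponents}\label{exponents}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We compare different types by interpolation with change of measure, as in
Stein and Weiss \cite{steinweiss}.
Compactness makes the inequality strict.

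\begin{proposition}\label{convex}
Let $\rho$ be admissible and let $0<\alpha_0,\beta_0<\frac12$.
Suppose that $\|T(\alpha,\beta)\|\le1$ at the four vertices of the rectangle
$$
R=[-\alpha_0,\alpha_0]\times[-\beta_0,\beta_0].
$$
Then $\|T(\alpha,\beta)\|<1$ at all other points of $R$.
\end{proposition}

\begin{proof}
With $\phi=\log|\frac{z-1}{z+1}|$ we have
$$
T(\alpha+it,\beta)=e^{it\phi}\,T(\alpha,\beta)\,e^{-it\phi}
$$
for real $t$, and there is a similar formula for $\beta$.
So the norm depends only on the real parts of the exponents.
The three lines theorem, applied in each variable, gives $\|T\|\le1$ on $R$.

Assume that $\|T(\alpha,\beta)\|=1$ at a point of $R$ which is not a vertex,
say with $|\alpha|<\alpha_0$.
Since $T$ is compact, there are unit vectors $F,G$ with
$T(\alpha,\beta)G=F$.
The holomorphic function $s\mapsto\langle T(s,\beta)G,F\rangle$ has modulus
at most $1$ on the strip $|\re s|<\alpha_0$ and equals $1$ at $s=\alpha$.
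Hence it is constant, and
$$
\|T(\alpha,\beta)\,e^{-it\phi}G\|\ge1\qquad\text{for all real }t.
$$
But $\phi$ has no critical points, so $e^{-it\phi}G$ tends weakly to $0$ as
$t\to\infty$ by the Riemann--Lebesgue lemma.
This contradicts compactness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for simplicity}\label{simplicity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\rho$ is admissible and satisfies
\begin{equation}\label{holder}
\rho=O(r^{\gamma-1})\quad\text{at each point of $Z$, for some }\gamma>0 .
\end{equation}
In particular $\area(\rho)$ is finite.
We first show that a single linear condition raises the order of a solution
at $c$ from $-|e_c|$ to almost $|e_c|$.

\begin{lemma}\label{orders}
Let $c\in Z$ and $\sigma=|e_c|>0$.
Every $\psi\in E_\lambda(\alpha,\beta)$ satisfies $|\psi|=O(r^{-\sigma})$ at
$c$.
There is a linear functional on $E_\lambda(\alpha,\beta)$ on whose kernel
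$|\psi|=O(r^s)$ at $c$ for every $s<\sigma$.
\end{lemma}

\begin{proof}
Passing to $(\bar v,-\bar u)$ if necessary, we may assume $e_c=-\sigma$.
Then $|u|$ is comparable to $r^{-\sigma}|f|$ and $|v|$ to $r^{\sigma}|g|$.
Suppose $|\psi|=O(r^s)$ with $s\ge-\frac12$. This holds for $s=-\frac12$ by
definition.
By \eqref{fg} and \eqref{holder},
$$
\db f=O(r^{s+\gamma+\sigma-1}),\qquad \db\bar g=O(r^{s+\gamma-\sigma-1}).
$$
We saw above that $f$ and $\bar g$ are the Cauchy transforms of these
functions, so we can apply \eqref{cauchy}.
Note that $\gamma$ may be decreased at will.

If $s+\gamma<-\sigma$, we obtain $|\psi|=O(r^{s+\gamma})$.
After finitely many such steps we can arrange $-\sigma<s+\gamma<\sigma$.
Then \eqref{cauchy} shows that $f$ is continuous at $c$ and that
$$
f=f(c)+O(r^{s+\gamma+\sigma}),\qquad g=O(r^{s+\gamma-\sigma}).
$$
Hence $|\psi|=O(r^{-\sigma})$.
If $f(c)=0$, we get $|\psi|=O(r^{s+\gamma})$ instead, and the step can be
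repeated as long as $s+\gamma<\sigma$.
\end{proof}

The next lemma is B\"ar's inequality \cite{baer92} with prescribed orders.
For smooth eigenspinors the contribution of zeros is due to Ferus, Leschke,
Pedit and Pinkall \cite{flpp}.
We need real orders of either sign, so we give a proof.

\begin{lemma}\label{baer}
Let $0\ne\psi\in E_\lambda(\alpha,\beta)$ with $|\psi|=O(r^{s_c})$ at each
$c\in Z$. Then
$$
\lambda^2\area(\rho)\ge4\pi\Big(1+\sum_{c\in Z}s_c\Big).
$$
\end{lemma}

\begin{proof}
Put $P=\lambda\rho/2$ and $N=|\psi|^2$. From \eqref{dirac} we compute
$$
\pa N=\bar u\,\pa u+v\,\pa\bar v,\qquad
\db\pa N=|\pa u|^2+|\pa\bar v|^2-P^2N .
$$
The Cauchy--Schwarz inequality gives $\db\pa\log N\ge-P^2$ where $N>0$.
Therefore
$$
\Phi=\log N+\frac1\pi\log|z|^2*P^2-\sum_{c\in Z}s_c\log|z-c|^2
$$
is subharmonic on $\CC\setminus Z$, with the value $-\infty$ at the zeros of
$\psi$.
It is bounded above near $Z$, so it extends to a subharmonic function on
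$\CC$.
For large $|z|$ we have $N=O(|z|^{-2})$ and $P^2=O(|z|^{-4})$, and hence
$$
\Phi\le\Big(\frac{\lambda^2\area(\rho)}{4\pi}-1-\sum_{c\in Z}s_c\Big)
\log|z|^2+C .
$$
If the bracket were negative, the maximum principle would give
$\Phi\equiv-\infty$, that is, $\psi=0$.
\end{proof}

\begin{proposition}\label{simple}
Let $\alpha,\beta\neq0$. If
$$
\lambda^2\area(\rho)<4\pi\,(1-2|\alpha|),
$$
then $\dim E_\lambda(\alpha,\beta)\le1$.
\end{proposition}

\begin{proof}
Suppose that the dimension is at least $2$.
By Lemma~\ref{orders} there is a nonzero $\psi$ to which Lemma~\ref{baer}
applies with
$$
s_{1}=s_{-1}=-|\alpha|,\qquad s_{-i}=-|\beta|,\qquad s_i=|\beta|-\varepsilon
$$
for every $\varepsilon>0$.
Letting $\varepsilon\to0$ we get
$\lambda^2\area(\rho)\ge4\pi(1-2|\alpha|)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lawson's construction with real angles}\label{angles}
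%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $a,b\in(0,\frac12]$. The points
$$
P_\pm=(0,e^{\pm i\pi b/2}),\qquad Q_\pm=(e^{\pm i\pi a/2},0)
$$
are the vertices of the convex tetrahedron
$$
\Omega=\{X\in S^3:\ |\arg X_1|\le\pi a/2,\ |\arg X_2|\le\pi b/2\}.
$$
Let $\Gamma$ be the geodesic quadrilateral $P_+Q_-P_-Q_+$.
It has the angle $\pi a$ at $P_\pm$ and the angle $\pi b$ at $Q_\pm$.
By Lemma~\ref{plateau} it bounds a unique minimal disk in $\Omega$.
This disk has a conformal parametrization $X:\overline\DD\to\Omega$ by the
unit disk which sends $1,i,-1,-i$ to $P_+,Q_-,P_-,Q_+$.

The half-turns about the four edges of $\Gamma$ are the maps
$$
(X_1,X_2)\mapsto(e^{\pm i\pi a}\bar X_1,\,e^{\pm i\pi b}\bar X_2).
$$
By Schwarz reflection \cite{lawson}, $X$ continues to a multivalued
conformal minimal immersion of $\hC\setminus Z$.
Going around a point of $Z$ composes two of the half-turns.
Along positively oriented small loops, $X_1$ is multiplied by
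$e^{\pm2\pi ia}$ around $\pm1$, and $X_2$ is multiplied by $e^{\pm2\pi ib}$
around $\pm i$. In each case the other component is unchanged.
So the induced metric $\rho_{a,b}^2|dz|^2$ is single-valued.
By Lemmas~\ref{plateau} and \ref{continuity}, the function $\rho_{a,b}$ is
admissible and
\begin{equation}\label{areabound}
\area(\rho_{a,b})<4\pi a .
\end{equation}
From now on $\rho=\rho_{a,b}$, and we put
$$
\alpha_0=\frac{1-a}2,\qquad\beta_0=\frac{1-b}2 .
$$

\begin{example}
Let $a=1/(m+1)$ and $b=1/(k+1)$ with integers $m,k\ge1$.
Lawson \cite{lawson} showed that the $2(m+1)(k+1)$ reflected copies of the
disk form a smooth closed embedded minimal surface of genus $mk$.
This is $\xi_{m,k}$, and $\xi_{1,1}$ is congruent to the Clifford torus.
The products of an even number of half-turns form the group
$\mathcal G\cong\mathbb Z_{m+1}\times\mathbb Z_{k+1}$ which multiplies $X_1$
and $X_2$ by roots of unity.
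The quotient $\xi_{m,k}/\mathcal G$ is the double of the disk.
Thus we have a Galois covering $\xi_{m,k}\to\hC$ with multivalued inverse
$X$. It is branched of order $m+1$ over $\pm1$ and of order $k+1$ over
$\pm i$.
\end{example}

\begin{lemma}\label{vertex}
For all $a,b\in(0,\frac12]$, each of the four spaces
$E_1(\pm\alpha_0,\pm\beta_0)$ contains a spinor with $|\psi|^2=\rho$.
Moreover, $\rho$ satisfies \eqref{holder}.
\end{lemma}

\begin{proof}
Let $\psi$ be the Killing spinor of $X$.
The form $X^*\theta$ is single-valued, and $X^*\eta$ transforms like
$X_1X_2$, that is, by $\chi^2$ with $\chi=\chi_{-\alpha_0,-\beta_0}$.
So along each loop $\psi$ is multiplied by $\pm\chi$.
By Lemma~\ref{continuity} the signs depend continuously on $(a,b)$.
It suffices to determine them for $a=b=\frac12$.

In that case $X$ is a smooth conformal immersion in the coordinate
$\tau=\sqrt{z-c}$ near $c\in Z$.
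At $c=\pm1$ its tangent plane is the $X_1$-plane, and at $c=\pm i$ it is the
$X_2$-plane.
The order of the edges shows that $dX$ is complex linear in $\tau$ at
$c=1,i$ and antilinear at $c=-1,-i$.
In the first case $u\sqrt{dz}$ is a smooth nonvanishing multiple of
$\sqrt{d\tau}$. So $u$ is asymptotic to a nonzero multiple of
$(z-c)^{-1/4}$, and the multiplier around $c$ is $e^{-2\pi i/4}$.
In the second case $v$ is asymptotic to a nonzero multiple of
$(\bar z-\bar c)^{-1/4}$, and the multiplier is $e^{2\pi i/4}$.
These are the values of $\chi_{-1/4,-1/4}$.
Hence $\psi\in E_1(-\alpha_0,-\beta_0)$ for all $a,b$.

The mirror image $(X_1,\bar X_2)$ induces the same metric. It interchanges
the two cases at $\pm i$.
By the same argument its Killing spinor lies in $E_1(-\alpha_0,\beta_0)$.
The map $(u,v)\mapsto(\bar v,-\bar u)$ supplies the other two spinors.
Finally, \eqref{holder} follows from $\rho=|\psi|^2$ and
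Proposition~\ref{operator}\,(3).
\end{proof}

\begin{lemma}\label{decomposition}
Let $a=1/(m+1)$ and $b=1/(k+1)$, and let $D$ be the Dirac operator of
$\xi_{m,k}$ with the induced spin structure.
There is an injective linear map
$$
\ker(D-\lambda)\longrightarrow
\bigoplus_{j=0}^{m}\bigoplus_{l=0}^{k}
E_\lambda(-\alpha_0+ja,\,-\beta_0+lb).
$$
Its image contains the four summands $E_\lambda(\pm\alpha_0,\pm\beta_0)$.
\end{lemma}

\begin{proof}
Let $\Pi=\pi_1(\CC\setminus Z)$ and let $\Pi_0$ be the kernel of the
monodromy $\Pi\to\mathcal G$.
In the coordinate $z$, a spinor on $\xi_{m,k}$ is a pair $(u,v)$ on the
universal covering of $\CC\setminus Z$ which transforms under $\Pi_0$ by a
sign character determined by the spin structure.
The Killing spinor of $X$ is such a pair. So this character is the
restriction of $\chi=\chi_{-\alpha_0,-\beta_0}$.

It follows that $\psi\mapsto\chi(\ell)^{-1}\psi\circ\ell$, for $\ell\in\Pi$,
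defines an action of the finite abelian group $\mathcal G=\Pi/\Pi_0$ on
these pairs.
It preserves \eqref{dirac} and the boundedness of $|\psi|^2/\rho$.
The characters of $\mathcal G$ are the multipliers of the monomials
$X_1^jX_2^l$ with $0\le j\le m$ and $0\le l\le k$.
The corresponding component of an eigenspinor lies in
$E_\lambda(-\alpha_0+ja,-\beta_0+lb)$.
This defines the map.

Conversely, an element $\psi$ of $E_\lambda(\pm\alpha_0,\pm\beta_0)$ is an
eigenspinor on the complement of a finite subset of $\xi_{m,k}$.
The function $\rho$ is comparable to $r^{a-1}=r^{-2\alpha_0}$ at $\pm1$, to
$r^{-2\beta_0}$ at $\pm i$, and to $\rho_0$ at infinity.
By Lemma~\ref{orders}, $|\psi|^2/\rho$ is bounded.
Isolated singularities of bounded eigenspinors are removable, so $\psi$
comes from $\ker(D-\lambda)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The estimate for the Lawson surfaces}\label{mainsec}
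%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first treat the vertices of the rectangle, for all angles at once.

\begin{proposition}\label{norm}
For all $a,b\in(0,\frac12]$ and all four choices of signs,
$$
\|T(\pm\alpha_0,\pm\beta_0)\|=1\qquad\text{and}\qquad
\dim E_1(\pm\alpha_0,\pm\beta_0)=1 .
$$
\end{proposition}

\begin{proof}
Fix the signs and write $T_{a,b}$ for the operator.
By \eqref{areabound},
$$
\area(\rho)<4\pi a=4\pi(1-2\alpha_0).
$$
So Lemma~\ref{vertex} and Proposition~\ref{simple} give the statement on the
dimension.
By Proposition~\ref{operator}\,(2), the number $1$ is a simple singular
value of $T_{a,b}$ for every $(a,b)$.

Let $n(a,b)$ be the number of singular values larger than $1$, counted with
multiplicity.
The compact operators $T_{a,b}$ depend continuously on $(a,b)$ by
Proposition~\ref{operator}\,(1) and Lemma~\ref{continuity}.
Given $(a,b)$, choose $\varepsilon>0$ such that $1$ is the only singular
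value of $T_{a,b}$ in $[1-\varepsilon,1+\varepsilon]$.
For nearby parameters there are $n(a,b)$ singular values above this interval
and exactly one inside it, and the latter must be $1$.
Hence $n$ is locally constant, and so it is constant on $(0,\frac12]^2$.

Suppose $n(\frac12,\frac12)>0$. Then for $a=b=\frac12$ we would have
$E_\lambda(\pm\alpha_0,\pm\beta_0)\ne0$ for some $\lambda\in(0,1)$.
By Lemma~\ref{decomposition}, $\lambda$ would be a Dirac eigenvalue of the
Clifford torus.
This contradicts the example in Section~\ref{spinors}.
Thus $n=0$.
\end{proof}

\begin{theorem}\label{main}
Let $m,k\ge1$ and let $\xi_{m,k}\subset S^3$ carry the induced metric and
spin structure. Then every Dirac eigenvalue satisfies
$$
|\lambda|\ge1.
$$
Both $1$ and $-1$ are eigenvalues of complex multiplicity $4$.
\end{theorem}

\begin{proof}
Let $a=1/(m+1)$, $b=1/(k+1)$ and $0\le\lambda\le1$.
Since $ma=2\alpha_0$ and $kb=2\beta_0$, all types occurring in
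Lemma~\ref{decomposition} lie in the rectangle
$[-\alpha_0,\alpha_0]\times[-\beta_0,\beta_0]$.
By Propositions~\ref{norm} and \ref{convex}, the norm of $T$ is $1$ at the
four vertices and less than $1$ at all other points.

By Proposition~\ref{operator}\,(2), a summand in Lemma~\ref{decomposition}
therefore vanishes unless $\lambda=1$ and its type is a vertex.
Each of these four summands is one-dimensional and lies in the image of
$\ker(D-1)$.
So $D$ has no eigenvalue in $[0,1)$, and $\dim\ker(D-1)=4$.
The spectrum is symmetric about $0$, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two applications}\label{applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a minimal surface the right hand side in Theorem~\ref{extrinsic} equals
$1$. The great sphere and the surfaces $\xi_{g,1}$ thus give

\begin{corollary}
For every $g\ge0$ there is a closed embedded surface of genus $g$ in $S^3$
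for which equality holds in Theorem~\ref{extrinsic}.
In particular, equality does not force a surface to be isoparametric.\qed
\end{corollary}

Ge and Yang \cite{geyang} proved that a closed connected embedded minimal
surface in $S^3$ with $\lambda_1(D^2)=1$ has first positive Laplace
eigenvalue $2$.
Together with Theorem~\ref{main} this yields a spinorial proof of a known
result.

\begin{corollary}[Choe and Soret \cite{choesoret}]
The first positive Laplace eigenvalue of $\xi_{m,k}$ equals $2$.\qed
\end{corollary}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two lemmata about the Plateau problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the notation of Section~\ref{angles}.
When $1/a$ and $1/b$ are integers, the uniqueness in the first lemma is
proved by Kapouleas and Wiygul \cite{kw}, and the area bound is due to
Kusner \cite{kusner}. We adapt their arguments to real angles.

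\begin{lemma}\label{plateau}
Let $a,b\in(0,\frac12]$. There is exactly one continuous map
$X:\overline\DD\to\Omega$ which is harmonic and weakly conformal in $\DD$,
maps $\pa\DD$ monotonically onto $\Gamma$, and sends $1,i,-1$ to
$P_+,Q_-,P_-$.
It satisfies $X(-i)=Q_+$, it is a smooth immersion on
$\overline\DD\setminus Z$, and its area is less than $2\pi a$.
\end{lemma}

\begin{proof}
By Meeks and Yau \cite[Theorem~1]{meeksyau}, a null-homotopic Jordan curve
on the boundary of a compact, piecewise smooth, mean convex domain bounds a
minimal disk of least area in that domain, and this disk is embedded.
Let $M$ be such a disk for $\Gamma\subset\pa\Omega$, and let $X$ be its
conformal parametrization with the stated normalization.
The faces $P_+Q_+Q_-$ and $P_-Q_+Q_-$ of $\Omega$ have area $\pi a$ each.
Together they form a disk bounded by $\Gamma$ which has a crease.
Rounding off the crease lowers the area, so $\area(M)<2\pi a$.

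Let $Y$ be any map with the properties in the first sentence of the lemma.
If $L\ge0$ is the linear inequality defining a face of $\Omega$, then
$L\circ Y$ is superharmonic and not identically zero.
Hence $Y(\DD)$ lies in the interior of $\Omega$.

Consider the projection $y=(\im X_1,\im X_2)$.
It maps $\Omega$ onto the ellipse
$$
\frac{y_1^2}{\sin^2(\pi a/2)}+\frac{y_2^2}{\sin^2(\pi b/2)}\le1 .
$$
The preimage of the boundary curve is $\Gamma$, and $y$ is injective on
$\Gamma$.
Let $R_t$ be the rotation of $S^3$ by the angle $t$ in the coordinates
$(\re X_1,\re X_2)$.
Two points of $\Omega$ with the same projection differ by some $R_t$ with
$|t|\le\pi/2$.

Suppose that $R_tY(\overline\DD)$ meets $M$ for some $t\in(0,\pi]$, and take
the largest such $t$. Then $t\le\pi/2$.
All points of contact lie over the interior of the ellipse, so they are
interior points of both surfaces.
By the maximality of $t$, near each of them $R_tY$ stays on one side of $M$.
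Let $d$ be the signed distance from $M$, composed with $R_tY$.
It satisfies $|\Delta d|\le C(|d|+|\nabla d|)$, also at branch points of $Y$.
By the strong maximum principle the contact set is open in $\DD$.
It is also closed, so $R_t\Gamma\subset M$, which is false.
Negative $t$ are excluded in the same way.

Both $M$ and $Y(\overline\DD)$ project onto the whole ellipse by a degree
argument. Therefore $Y(\overline\DD)=M$.
Now $X^{-1}\circ Y$ is a weakly conformal self-map of the disk which is
monotone on the boundary and fixes $1,i,-1$. So $Y=X$.

The reflection $(X_1,X_2)\mapsto(\bar X_1,X_2)$ preserves $\Gamma$ and hence
$M$.
It induces an anticonformal involution of $\overline\DD$ fixing $\pm1$,
which must be $z\mapsto\bar z$. Thus $X(-i)=Q_+$.
Finally, $X$ is smooth up to the four open boundary arcs by
\cite{heinzhildebrandt}.
Hopf's lemma for the functions $L\circ X$ shows that $dX\ne0$ there.
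\end{proof}

\begin{lemma}\label{continuity}
The continued map $X$ depends continuously on $(a,b)$, in $C^1$ on compact
subsets of the universal covering of $\hC\setminus Z$.
The function $\rho_{a,b}$ is admissible, and $(\rho_{a,b}/\rho_0)^{1/2}$
depends continuously on $(a,b)$ in the supremum norm.
\end{lemma}

\begin{proof}
Let $(a_n,b_n)\to(a,b)$ in $(0,\frac12]^2$, and let $X^{(n)}$ be the
corresponding maps.
Their energies are bounded by Lemma~\ref{plateau}.
The Courant--Lebesgue lemma and the three point normalization show that
their boundary values are equicontinuous.
All tetrahedra lie in a fixed compact subset of the open hemisphere
$L_0=\re(X_1+X_2)>0$.
For linear functions $L$, the quotients $(L/L_0)\circ X^{(n)}$ satisfy the
maximum principle. So the Courant--Lebesgue lemma gives equicontinuity on
all of $\overline\DD$.

Harmonic maps into a small ball of $S^3$ satisfy uniform interior estimates
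for all derivatives, see \cite{jost}.
We apply them to the reflected maps.
Every subsequence of $X^{(n)}$ then has a further subsequence that converges
uniformly on $\overline\DD$ and, after continuation, smoothly away from $Z$.
By Lemma~\ref{plateau} the limit is $X$. This proves the first statement.

Let $z$ be a point at small distance $r$ from $c\in Z$, and consider the
disk of radius $r/2$ about $z$.
The half-turns about the two edges through the vertex $X^{(n)}(c)$ fix this
vertex.
By equicontinuity, the oscillation of $X^{(n)}$ on the disk therefore tends
to $0$ with $r$, uniformly in $n$.
The rescaled interior estimates give $r\rho_{a_n,b_n}(z)\to0$, uniformly in
$n$.
Since $\rho_0$ is comparable to $1/r$, the remaining statements follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ammannbaer}
B.~Ammann and C.~B\"ar, \emph{Dirac eigenvalue estimates on surfaces},
Math. Z. \textbf{240} (2002), 423--449.

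\bibitem{baer92}
C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators},
Math. Ann. \textbf{293} (1992), 39--46.

\bibitem{baer98}
C.~B\"ar, \emph{Extrinsic bounds for eigenvalues of the Dirac operator},
Ann. Global Anal. Geom. \textbf{16} (1998), 573--596.

\bibitem{choesoret}
J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces
in $S^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{flpp}
D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall, \emph{Quaternionic
holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and
energy estimates of harmonic 2-tori}, Invent. Math. \textbf{146} (2001),
507--593.

\bibitem{geyang}
J.~Ge and X.~Yang, \emph{The first eigenvalue of the Dirac operator and the
Laplacian}, Preprint, 2026, arXiv:2611.38512.

\bibitem{ginoux}
N.~Ginoux, \emph{Remarques sur le spectre de l'op\'erateur de Dirac},
C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 53--56.

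\bibitem{heinzhildebrandt}
E.~Heinz and S.~Hildebrandt, \emph{Some remarks on minimal surfaces in
Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{23} (1970), 371--377.

\bibitem{hhs}
L.~Heller, S.~Heller, and N.~Schmitt, \emph{Navigating the space of
symmetric CMC surfaces}, J. Differential Geom. \textbf{110} (2018),
413--455.

\bibitem{jost}
J.~Jost, \emph{Two-dimensional geometric variational problems}, Wiley,
Chichester, 1991.

\bibitem{kw}
N.~Kapouleas and D.~Wiygul, \emph{The index and nullity of the Lawson
surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405.

\bibitem{kps}
H.~Karcher, U.~Pinkall, and I.~Sterling, \emph{New minimal surfaces in
$S^3$}, J. Differential Geom. \textbf{28} (1988), 169--185.

\bibitem{kusner}
R.~Kusner, \emph{Comparison surfaces for the Willmore problem}, Pacific J.
Math. \textbf{138} (1989), 317--345.

\bibitem{lawson}
H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math.
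\textbf{92} (1970), 335--374.

\bibitem{meeksyau}
W.~H. Meeks and S.-T. Yau, \emph{The existence of embedded minimal surfaces
and the problem of uniqueness}, Math. Z. \textbf{179} (1982), 151--168.

\bibitem{steinweiss}
E.~M. Stein and G.~Weiss, \emph{Interpolation of operators with change of
measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\bibitem{taimanov}
I.~A. Taimanov, \emph{Two-dimensional Dirac operator and the theory of
surfaces}, Russian Math. Surveys \textbf{61} (2006), 79--159.

\bibitem{zhao}
Y.~Zhao, \emph{A spinorial proof of the Lawson conjecture}, Preprint, 2026,
arXiv:2612.02841.

\end{thebibliography}

\end{document}
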